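\documentclass[11pt,a4paper]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}

\title{Packing Plane Perfect Matchings:\\ A Subpolynomial Upper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct sets of $n$ points in general position in the plane whose complete geometric graph contains at most $2^{O((\log n)^{2/3})}=n^{o(1)}$ edge-disjoint plane perfect matchings. The best published upper bound was $\lceil n/3\rceil$, and the right answer was believed to be linear. Our result rules out every polynomial lower bound. For every fixed $\varepsilon>0$ it also applies to plane matchings that miss at most $n^{1-\varepsilon}$ points, and to plane spanning trees with at most $n^{1-\varepsilon}$ leaves.
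\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane in {\em general position}, that is, with no three on a line. Joining every two points of $P$ by a segment gives the {\em complete geometric graph} $K(P)$. A subgraph of $K(P)$ is {\em plane} if its edges do not cross, and a {\em packing} is a family of subgraphs no two of which have a common edge. The basic question is how large a packing of plane spanning subgraphs of a given kind is guaranteed to exist in every $K(P)$. It has been studied mainly for spanning trees, Hamiltonian paths, and perfect matchings.

For spanning trees the order of magnitude is known. Aichholzer et al.~\cite{Aichholzer2017} packed $\Omega(\sqrt n)$ plane spanning trees, and Biniaz and Garc\'{\i}a~\cite{Biniaz2018} raised this to $\lfloor n/3\rfloor$. A partition of $K(P)$ into $n/2$ plane spanning trees, a question studied by Bose et al.~\cite{Bose2006}, does not always exist~\cite{Aichholzer2022}. Gehrunger~\cite{Gehrunger2026} recently proved that $K(P)$ always has linearly many pairwise crossing edges, and hence linearly many edge-disjoint plane spanning trees of diameter at most three. The trees in both linear packings have $n-O(1)$ leaves. For Hamiltonian paths, Kindermann et al.~\cite{Kindermann2023} showed that three can be packed when $n\ge 10$.

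For perfect matchings, with $n$ even, Biniaz, Bose, Maheshwari, and Smid~\cite{Biniaz2015} proved that $\lfloor\log_2 n\rfloor-1$ can always be packed. They also showed that the maximum is $n/2$ for points in convex position, and gave point sets where it is at most $\lceil n/3\rceil$. Biniaz~\cite{Biniaz2016} stated the belief that a linear number can always be packed, as is the case for trees.

We show that not even $n^{\varepsilon}$ can be guaranteed, for any $\varepsilon>0$. For every large even $n$ we construct a set of $n$ points into which at most $2^{O((\log n)^{2/3})}$ plane perfect matchings can be packed (Theorem~\ref{main-thr}). The same bound holds for nearly perfect matchings. As a consequence, a polynomially large packing of plane spanning trees may have to consist almost entirely of trees with $n^{1-o(1)}$ leaves (Corollary~\ref{tree-cor}). We do not improve the logarithmic lower bound, and it remains open whether the true value is polylogarithmic.

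As in the $\lceil n/3\rceil$ bound of~\cite{Biniaz2015}, we find a small set of edges that every plane perfect matching has to use often. In our construction almost all points are in convex position. Consider a family of nested edges between two arcs of the convex hull. It has one free parameter, the {\em shift} between the two arcs, and varying it is what produces many disjoint matchings in convex position. We put a few points, called {\em blockers}, between the arcs. Matching a blocker to one arc or to the other changes the shift by $+1$ or $-1$. If one arc looks much wider than the other from the blocker, then one of the two choices uses an edge from a short list. The other choice will push the shift towards a sparse set of values, and this will happen at every scale. A matching can resist only by using many edges of a much smaller scale, to which the same argument applies. Two ingredients are familiar: recursion with flattened copies, as in Horton's sets~\cite{Horton1983}, and the use of small sumsets to make one point block many segments, as in the work of Pach~\cite{Pach2003} and Matou\v{s}ek~\cite{Matousek2009}. The proof does not rely on any of the cited results.

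\section{The Point Set}
\label{construction-section}

Fix the constants
\[R=10^7,\qquad p=R+1,\qquad \omega=2^{40}.\]
Let $g$ be a large integer, let $h=\lfloor g^2/50\rfloor$, and let $W=2w+1$ be an odd integer with $2^g\le W\le 4^g$. All estimates below are for sufficiently large $g$. In particular, $W$ exceeds any fixed polynomial in $R$ and $h$.

We first describe the $x$-coordinates of the points on the convex hull. Put $S_0=S_1=\{0\}$, and for $2\le r\le h$ put
\[S_r=\bigcup_{j=-pw}^{pw}\left(j\Lambda_r+S_{r,j}\right),\qquad
S_{r,j}=\begin{cases}S_{r-1}&\text{if $p$ divides $j$,}\\ \lambda_r S_{r-2}&\text{otherwise,}\end{cases}\]
where $\lambda_r$ and $\Lambda_r$ are large integers that we specify below. The sets in this union are the {\em children} of $S_r$. A child is {\em narrow} if $p$ divides $j$, and {\em wide} otherwise. There are $W$ narrow children, including the first and the last child, and between two consecutive narrow children there are $R$ wide ones. Note that $S_r\subset\Z$ and $S_r=-S_r$. Write $N_r=|S_r|$ and $b_r=RN_{r-2}$. Since $N_r=WN_{r-1}+(W-1)b_r$, we have $N_2=pW-R$ and
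\begin{equation}\label{growth-eq}
N_r\ge WN_{r-1}\quad(r\ge2),\qquad N_r\le (W+R)N_{r-1}\le 2WN_{r-1}\quad(r\ge3).
\end{equation}
Thus a wide child has far fewer elements than a narrow one.

Next we describe the positions of the blockers. Let $\rho$ be an integer with $3g<\rho\le h$, and put
\[a=\rho-g,\qquad t=\rho-2g.\]
We define sets $A_r$, $F_r$, and $D_r$ for $5\le r\le\rho-1$. Like $a$ and $t$, they depend on $\rho$, which will be clear from the context. Let $A_r$ be the set of all integers $k$ with $|k|\le 2w$ if $r>a$, and the set of those among them that are congruent to $0$ or $1$ modulo $R$ if $r\le a$. Call the 3rd, 6th, 9th, \dots\ smallest elements of $S_{r-2}$ {\em marked}, except that the largest element is never marked. Let $F_r=\emptyset$ if $r>t$, and otherwise let
\[F_r=\left\{(kp+j)\Lambda_r+\lambda_r\left(\xi+\tfrac12\right):\ k\text{ even},\ |k|\le 2w,\ 1\le j\le R,\ \xi\in S_{r-2}\text{ marked}\right\}.\]
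The elements with a given $k$ form {\em group $k$}. There are $W$ groups, and each has between $b_r/4$ and $b_r/3$ elements. Finally, put $D_4=\emptyset$ and
\[D_r=F_r\cup\bigcup_{k\in A_r}\left(kp\Lambda_r+D_{r-1}\right).\]

The scales are chosen in increasing order of $r$. We let $\lambda_r$ be an odd integer such that all sets $S_j$ and $D_j$ with $j<r$ (for every $\rho$) lie in the interval $(-\lambda_r/4,\lambda_r/4)$. Then we choose $\Lambda_r\ge10\lambda_r^2$, large enough for Lemma~\ref{geometry-lem} below. Since $\lambda_r$ is odd, $D_r\subset\Z+\frac12$.

\begin{lemma}\label{size-lem}
If $5\le r\le a$, then $|D_r\setminus F_r|\le 5Wb_r/R$. If $a\le r\le \rho-1$, then $|D_r|\le W^{-9}N_r$.
\end{lemma}
\begin{proof}
For $r\le a$ we have $|A_r|\le5W/R$. Assume by induction that $|D_{r-1}|\le Wb_{r-1}$, which is at most $b_r$ by~\eqref{growth-eq}. Then $|D_r\setminus F_r|\le5Wb_r/R$ and $|F_r|\le Wb_r/3$, and so $|D_r|\le Wb_r$. This proves the first claim, and shows that $|D_t|\le Wb_t\le N_t$. For $r\ge a$ we obtain
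\[|D_r|\le(2W)^{r-a}(5W/R)^gN_t\le(10/R)^gN_r\le W^{-9}N_r,\]
because $r-a\le g$ and $4^9<10^6$.
\end{proof}

We now realize these sets in the plane. Call an affine map {\em upright} if it has the form $(x,y)\mapsto(x_0+\lambda x,\,y_0+\mu x+\eta y)$ with $\lambda,\eta>0$. Such a map preserves left and right, and also above and below.

\begin{lemma}\label{geometry-lem}
If the $\Lambda_r$ are large enough, then there are finite planar sets $Q_0,\dots,Q_h$, consisting of {\em hull points} and {\em blockers}, with the following properties.
\begin{enumerate}[(i)]
\item The hull points of $Q_r$ have the $x$-coordinates $S_r$ and lie on the graph of a strictly convex function. All blockers lie in the interior of their convex hull.
\item For $r\ge2$, the set $Q_r$ consists of its {\em children} and its {\em own blockers}. The children are upright images of $Q_{r-1}$ and $Q_{r-2}$ that correspond to the narrow and the wide children of $S_r$. The $x$-coordinate of an own blocker is outside the $x$-range of every child. If $r\le3g$, then there are no own blockers.
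\item Let $I$ and $J$ be children of $Q_r$, with $I$ to the left of $J$, and let $u\in I$ and $v\in J$ be hull points. A blocker of $I$ is below the line $uv$ if it is to the right of $u$, and above it otherwise. A blocker of $J$ is below the line $uv$ if it is to the left of $v$, and above it otherwise.
\item Suppose in addition that $r=\rho>3g$. Let $\alpha(u)$ be the $x$-coordinate of the preimage of $u$ in $Q_{r-1}$ or $Q_{r-2}$, and let $\beta(v)$ be the negative of the $x$-coordinate of the preimage of $v$. The own blockers in $\conv(I\cup J)$ are points $z_\gamma$, one for each $\gamma\in D_{\rho-1}$ that is between the smallest and the largest value of $\alpha+\beta$. The point $z_\gamma$ is above the line $uv$ if $\gamma<\alpha(u)+\beta(v)$, and below it otherwise. Every own blocker arises in this way from one pair $I,J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q_0=Q_1=\{(0,0)\}$. For $r\ge2$ we construct $Q_r$ scaled down by the factor $\varepsilon=1/\Lambda_r$. For $|j|\le pw$ let $c_j=(j,j^2)$, pick a slope $\theta_j\in(2j-1,2j+1)$, and put $\ell_j=1$ if $p$ divides $j$ and $\ell_j=\lambda_r$ otherwise. The $j$th child is the image of $Q_{r-1}$ or $Q_{r-2}$ under
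\[(x,y)\mapsto c_j+\varepsilon\ell_jx\,(1,\theta_j)+(0,\eta y).\]
For the moment let $\eta=0$.

Let $i<j$. The segment $c_ic_j$ has slope $i+j$, and the numbers $\varphi=\ell_i(i+j-\theta_i)$ and $\psi=\ell_j(\theta_j-i-j)$ are positive. Define
\[c_{ij}=\frac{\psi c_i+\varphi c_j}{\varphi+\psi}.\]
This point moves strictly monotonically along $c_ic_j$ as $\theta_i$ varies. So for a generic choice of the slopes, no $c_{ij}$ has an integer $x$-coordinate or lies on a segment $c_kc_l$ other than $c_ic_j$. Fix such a choice; it does not depend on $\varepsilon$.

Hull points $u$ and $v$ of the $i$th and $j$th children have heights $-\varepsilon\varphi\alpha(u)$ and $-\varepsilon\psi\beta(v)$ over the line $c_ic_j$. Therefore the line $uv$ has height
\[-\varepsilon\frac{\varphi\psi}{\varphi+\psi}\bigl(\alpha(u)+\beta(v)\bigr)+O(\varepsilon^2)\]
over the point $c_{ij}$. If $r=\rho>3g$, then we put $z_\gamma$ at height $-\varepsilon\frac{\varphi\psi}{\varphi+\psi}\gamma$ over $c_{ij}$. Since $|\gamma-\alpha(u)-\beta(v)|\ge\frac12$, the point $z_\gamma$ is on the required side of every line $uv$ when $\varepsilon$ is small. In particular, it is between two such segments, and hence in the interior of $\conv(I\cup J)$. As $\varepsilon\to0$ the children shrink to the points $c_j$ and $z_\gamma$ tends to $c_{ij}$. So the genericity gives the remaining parts of (ii) and (iv). Property (iii) holds because the slope of $uv$ tends to $i+j$, which is between $\theta_i$ and $\theta_j$. Here we use that, by (ii) and induction, no blocker has the $x$-coordinate of a hull point.

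Now fix $\varepsilon$ and take $\eta>0$ very small. All the strict conditions above persist. Within the $j$th child the hull points form a strictly convex chain with slopes close to $\theta_j$, and the edge from this child to the next has slope close to $2j+1$. This gives (i).
\end{proof}

Let $N=N_h$. By~\eqref{growth-eq}, $N=(1+o(1))pW^{h-1}$. Increasing $W$ by $2$ changes $N$ by a factor $1+o(1)$, and as $W$ runs through its range, $\log_2N$ runs from $(1+o(1))g^3/50$ to $(2+o(1))g^3/50$. Hence for every large $n$ we can choose $g$ and $W$ such that
\[0.8n\le N\le0.9n,\qquad g=\Theta\bigl((\log n)^{1/3}\bigr).\]
By Lemma~\ref{count-lem} below, $Q_h$ has at most $W^{-4}N$ blockers. We obtain $P$ from $Q_h$ by extending the convex chain of hull points to the right until there are $n$ points. We then perturb $P$ into general position, so slightly that all strict relations above are preserved.

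The {\em nodes} of $P$ are $Q_h$, its children, their children, and so on. A node that is a copy of $Q_r$ has {\em height} $r$. By (ii), a point of $P$ in the $x$-range of a node belongs to that node. A {\em chord} is a segment between two hull points of $Q_h$. Its {\em height} is the height of the smallest node that contains both endpoints, and its {\em span} is the set of hull points from one endpoint to the other, inclusive. Every chord cuts $\conv(P)$ into two parts.

Let $I$ and $J$ be two children of a node of height $\rho>3g$, with $I$ to the left of $J$. A node is {\em regular} in $I$ if it is $I$ or is reached from $I$ by passing to narrow children only. For $4\le r\le\rho-2$, a {\em cell} of height $r$ is a pair $(Y,Y')$ of nodes of height $r$ that are regular in $I$ and in $J$, respectively. The chords of the cell are those that join $Y$ to $Y'$. We always read $Y$ from left to right and $Y'$ from right to left. When working in a cell we subtract constants from $\alpha$ and $\beta$ so that $\alpha$ takes the values $S_r$ on $Y$, and $\beta$ takes the values $S_r$ on $Y'$; this is possible because $S_r=-S_r$. Number the narrow children of $Y$, and those of $Y'$, by $-w,\dots,w$ in reading order. For $r\ge5$, the $i$th of $Y$ and the $i'$th of $Y'$ form the {\em subcell} $(i,i')$. All cells of height $\rho-2$ are {\em active}, and a subcell $(i,i')$ of an active cell of height $r$ is active if $i+i'\in A_r$. In particular, all cells of height at least $a$ are active.

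\begin{lemma}\label{cell-lem}
Let $uv$ and $u'v'$ be two non-crossing chords of an active cell $(Y,Y')$ of height $r$. Apart from blockers that belong to $Y$ or $Y'$, the blockers between these chords correspond to the elements of $D_r$ between $\alpha(u)+\beta(v)$ and $\alpha(u')+\beta(v')$. The correspondence does not depend on the two chords.
\end{lemma}
\begin{proof}
The region between the chords is contained in $\conv(I\cup J)$. So each blocker in it belongs to $I$, belongs to $J$, or is one of the points $z_\gamma$ of the pair $I,J$. By (iii), a blocker of the first two kinds is in the $x$-range of $Y$ or $Y'$, and thus belongs to $Y$ or $Y'$.

For the points $z_\gamma$ we use (iv) and downward induction on $r$. On the subcell $(i,i')$ of a cell of height $r$, the sum $\alpha+\beta$ is within $\lambda_r/2$ of $(i+i')p\Lambda_r$. If $i+i'\in A_r$, then the elements of $D_r$ in this range are precisely those of $(i+i')p\Lambda_r+D_{r-1}$. The same argument, with $r=\rho-1$, starts the induction; if $I$ or $J$ itself has height $\rho-2$, then we take $i=0$ or $i'=0$, respectively.
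\end{proof}

A {\em prefix} or {\em suffix} of a node is an initial or final interval of its hull points.

\begin{lemma}\label{count-lem}
The $x$-range of a prefix or suffix of size $m$ contains at most $W^{-4}m$ blockers. If a chord has height $\rho>3g$ and its span has size $m$, then there are at most $(m+N_a)/W$ blockers below it.
\end{lemma}
\begin{proof}
By Lemma~\ref{size-lem}, a node of height $r$ has at most $(pW)^2W^{-9}N_{r-1}\le W^{-5}N_{r-2}$ own blockers. We show by induction that the first number is at most $rW^{-5}m$ for a node of height $r$. If the prefix or suffix lies in one child, then we apply the induction hypothesis to that child. Otherwise $m\ge N_{r-2}$, so the own blockers contribute at most $W^{-5}m$ and the children contribute at most $(r-1)W^{-5}m$. Since $h\le W$, the first claim follows.

Now let the chord join the children $I$ and $J$ of a node $X$ of height $\rho$. By the first claim, at most $W^{-4}m$ blockers below the chord belong to children of $X$. The others are own blockers of $X$. If $m>N_{\rho-2}$, then there are at most $W^{-5}m$ of these. Otherwise $I$ and $J$ are consecutive, and only the points $z_\gamma$ of this pair can be below the chord. Take the smallest $r\in[a,\rho-2]$ with $N_r\ge m$. The last regular node of height $r$ in $I$ and the first one in $J$ form an active cell. It contains our chord, and also the chord from the last point of $I$ to the first point of $J$, which is below every $z_\gamma$. By Lemmas~\ref{cell-lem} and~\ref{size-lem}, at most $|D_r|\le W^{-9}N_r\le W^{-9}(2Wm+N_a)$ points $z_\gamma$ are below our chord.
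\end{proof}

\section{Packing Plane Perfect Matchings}
\label{proof-section}

In this section we define a small set $H$ of edges of $K(P)$ and show that every plane perfect matching of $P$ contains many of them.

All cells of height at least $t-1$ are {\em listed}. A subcell $(i,i')$ of a listed cell of height at most $t-1$ is listed if $|i-i'|\le4R^2$. In an active cell $(Y,Y')$ of height $r\ge5$, the blockers that correspond to elements of $F_r$ are the {\em main blockers}. Each of them is associated with a marked element $\xi$ of $S_{r-2}$. Every wide child of $Y$ or $Y'$, in reading order, is a copy of $S_{r-2}$, so we may speak of its marked points. Let $H$ consist of the following edges.
\begin{enumerate}[(H1)]
\item All chords of height at most $3g$.
\item All chords of listed cells of height $4$.
\item For every active listed cell $(Y,Y')$ of height at least $5$ and each of its main blockers, the edges from this blocker to the copies of $\xi$ and of the successor of $\xi$ in all wide children of $Y$ and $Y'$.
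\end{enumerate}

\begin{lemma}\label{H-lem}
$|H|\le 2^{O(g^2)}N$.
\end{lemma}
\begin{proof}
There are at most $N_{3g}N$ edges of type (H1). The other edges come from listed cells of heights $r\le t$. Each such cell contributes at most $N_4^2$ or $4pW|F_r|$ edges, and in either case at most $W^4N_r$. Fix a pair $I,J$ of children of a node of height $\rho$. It has at most $W^{4g}$ cells of height $t$, and at most $W^{4g}$ of height $t-1$. A listed cell of height at most $t-1$ has at most $9R^2W$ listed subcells. Since $N_r\le W^{r-\rho}N_\rho$, the listed cells of any one height contribute at most $W^{4g+4}(9R^2)^hN_\rho$ edges. Nodes of equal height are disjoint, so summing over $r$, $\rho$, the nodes, and the pairs $I,J$ gives at most $h^2(pW)^2W^{4g+4}(9R^2)^hN$ edges. The lemma follows from $W\le4^g$ and $h\le g^2$.
\end{proof}

Let $M$ be a plane matching in $P$, not necessarily perfect. We add to $M$ a {\em loop} at every unmatched point. Loops and edges of $H$ get {\em weight} $1$, any other chord of height $j$ gets weight $\omega^{-j}$, and all remaining edges get weight $0$. The chords of a cell that belong to $M$, which we call the edges of the cell, are nested. The {\em region} of the cell is the closed part of $\conv(P)$ between the first and the last of them, and the {\em weight} of the cell is the total weight of the edges and loops of $M$ in its region. Distinct cells of the same height and the same $\rho$ have disjoint regions. Indeed, otherwise one region would contain an edge of the other cell, whereas every chord in the region of $(Y,Y')$ has both endpoints in $Y\cup Y'$. A cell of height $r$ is {\em full} if it has at least $N_r/100$ edges. We need the following consequence of Theorem~\ref{cell-thr}, which is proved in Section~\ref{cell-section}.

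\begin{corollary}\label{cell-cor}
Every full cell of height $a$ has weight at least $\omega^{-a}N_a/(4W)$.
\end{corollary}

Put $\delta=N/(3h\omega^h)$, and let $L$ be the number of loops. We are going to prove that
\begin{equation}\label{goal-eq}
|M\cap H|+L\ge\delta.
\end{equation}
We may assume that $L<\delta$. At most $N/4$ points of $P$ are not hull points of $Q_h$, so $M$ has at least $N/3$ chords. Let $m_j$ be the number of those of height $j$. Choose $\rho$ to maximize $m_\rho\omega^{-\rho}$, and write $E=m_\rho$. Then
\begin{equation}\label{choice-eq}
E\omega^{-\rho}\ge\delta,\qquad m_j\le\omega^{j-\rho}E\quad\text{for all $j$}.
\end{equation}
If $\rho\le3g$, then these $E$ chords are in $H$ and~\eqref{goal-eq} holds. So assume that $\rho>3g$. We show that a constant fraction of the $E$ chords lie in full cells of height $a$.

Let $G$ be the total number of children of the nodes of height $\rho$. Then $G\le N/N_{\rho-2}$. Since $W^{g-2}\ge2^{g^2-2g}$ and $\omega^h\le2^{0.8g^2}$, we have
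\begin{equation}\label{G-eq}
GN_a\le NW^{-(g-2)}\le\delta/1000\le E/1000.
\end{equation}
Let $U$ be the union of the spans of the $E$ chords. The maximal spans are disjoint, and there are at most $G$ of them because each contains the last point of one of the $G$ children. A point of $U$ has a loop, or is an endpoint of a chord of height at most $\rho$, or is matched to a blocker below one of the chords with a maximal span. By~\eqref{choice-eq} and Lemma~\ref{count-lem},
\[|U|\le\delta+2.02E+(|U|+GN_a)/W,\qquad\text{and so}\qquad|U|\le3E.\]

Let $I$ be one of the $G$ children. Call a hull point of $I$ {\em irregular} if it is not in a regular node of height $a$. Such a point lies in a wide child of a regular node of height greater than $a$. A node of height $r\ge3$ begins and ends with a narrow child, so at most a fraction $b_r/N_{r-1}\le R/W$ of any of its prefixes or suffixes lies in wide children. Summing over the heights, at most a fraction $hR/W$ of any prefix or suffix of $I$ is irregular. The endpoints in $I$ of our $E$ chords lie in one prefix and one suffix of $I$, both contained in $U$. Therefore at most $2hR|U|/W\le E/10$ of these chords have an irregular endpoint. Each of the others is an edge of a cell of height $a$.

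At most $|U|/N_a+2G$ regular nodes of height $a$ meet $U$. They occupy disjoint intervals of the convex chain, and $M$ is plane. Thus the cells of height $a$ that have an edge form an outerplanar graph on these nodes, and there are at most $2|U|/N_a+4G$ such cells. By~\eqref{G-eq}, those that are not full have at most $(2|U|+4GN_a)/100\le E/10$ edges together. A cell has at most $N_a$ edges, so at least $E/(2N_a)$ cells of height $a$ are full.

By Corollary~\ref{cell-cor}, the total weight of $M$ is at least
\[\frac{E}{2N_a}\cdot\frac{\omega^{-a}N_a}{4W}=\frac{\omega^g}{8W}\,E\omega^{-\rho}\ge(h+1)E\omega^{-\rho}.\]
On the other hand, by~\eqref{choice-eq} the total weight is at most $|M\cap H|+L+hE\omega^{-\rho}$. Hence $|M\cap H|+L\ge E\omega^{-\rho}\ge\delta$, which is~\eqref{goal-eq}.

Now $\delta=2^{-O(g^2)}n$ and $g^2=O((\log n)^{2/3})$. So for a suitable $q=2^{O((\log n)^{2/3})}$ we have $\delta\ge2n/q$ and, by Lemma~\ref{H-lem}, $|H|\le qn$. We arrive at our main result.

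\begin{theorem}\label{main-thr}
There is an absolute constant $C$ such that the following holds for every sufficiently large $n$, with $q=2^{C(\log n)^{2/3}}$. There are a set $P$ of $n$ points in the plane in general position and a set $H$ of at most $qn$ edges of $K(P)$ such that every plane matching that leaves at most $n/q$ points unmatched contains at least $n/q$ edges of $H$. In particular, $K(P)$ contains at most $q^2=2^{O((\log n)^{2/3})}$ edge-disjoint plane perfect matchings.
\end{theorem}

\begin{corollary}\label{tree-cor}
For the set $P$ of Theorem~\ref{main-thr}, every packing of plane spanning trees into $K(P)$ contains at most $q^2$ trees that have at most $n/q$ leaves.
\end{corollary}
\begin{proof}
Root a tree with $\ell$ leaves, and let every vertex that has children select one of them. This partitions the vertices into at most $\ell$ paths, so the tree contains a matching that misses at most $\ell$ points. If $\ell\le n/q$, then the tree contains at least $n/q$ edges of $H$.
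\end{proof}

\section{The Weight of a Cell}
\label{cell-section}

We keep the matching $M$ and the numbers $\rho$, $a$, $t$ of the previous section. A cell of height $r\in[4,a]$ is {\em good} if it is active, listed, and full, and if all of its subcells that have an edge are listed. The last condition is void for $r=4$ and automatic for $r\ge t$. In particular, full cells of height $a$ are good. We will show that a good cell either has large weight for a direct reason or has many good subcells.

Fix a good cell $(Y,Y')$ of height $r\ge5$, and write
\[b=b_r,\qquad c=N_{r-1},\qquad T=b+c,\qquad\lambda=\lambda_r,\qquad\Lambda=\Lambda_r.\]
Then $N_r=WT-b$, and~\eqref{growth-eq} gives
\begin{equation}\label{T-eq}
Wb/R\le T\le2Wb/R.
\end{equation}
Number the hull points of $Y$ by consecutive integers in reading order, so that the $i$th narrow child is $[iT,iT+c)$. The wide children that follow it fill $[iT+c,(i+1)T)$. Number the hull points of $Y'$ in the same way. We identify points with their numbers, and call a point narrow or wide according to its child. The chord $(u,v)$ has {\em shift} $u-v$. For an integer $s$, let $\|s\|$ be its distance from $T\Z$, and let $\Phi(s)$ be its distance from $2T\Z$.

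Let $(u_1,v_1),\dots,(u_m,v_m)$ be the edges of the cell, ordered so that both coordinates increase. Put $s_\tau=u_\tau-v_\tau$ and $\sigma_\tau=u_\tau+v_\tau$. Since the cell is full,
\begin{equation}\label{length-eq}
\sigma_m-\sigma_1\ge2(m-1)\ge WT/60.
\end{equation}
{\em Step} $\tau$ is the part of $\conv(P)$ strictly between the edges $\tau$ and $\tau+1$, and its {\em interval} is $[\sigma_\tau,\sigma_{\tau+1}]$. The points of a step are matched within that step. Call an edge or loop of $M$ {\em heavy} if its weight is at least $\omega^{-r}$. Every chord of $M$ within a step lies in $Y$ or in $Y'$, and is therefore heavy. For step $\tau$ we define
\begin{itemize}
\item $y_\tau$, the number of its hull points;
\item $d_\tau$, the number of its main blockers;
\item $\nu_\tau$, the number of its other blockers plus the number of its points that are incident to a heavy edge or loop. We call $\nu_\tau$ the {\em noise} of the step.
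\end{itemize}
A hull point that does not count towards the noise is matched to a blocker. Consequently
\begin{equation}\label{step-eq}
\sigma_{\tau+1}-\sigma_\tau=y_\tau+2,\qquad|s_{\tau+1}-s_\tau|\le y_\tau\le d_\tau+\nu_\tau.
\end{equation}

For every chord $(u,v)$ of the cell, $(\alpha(u)+\beta(v))/(p\Lambda)$ differs from $(u+v)/T$ by less than $3$. Group $k$ of $F_r$ lies between $kp\Lambda$ and $(k+1)p\Lambda$. Let us call $[(k-3)T,(k+4)T]$ the {\em window} of group $k$. Lemma~\ref{cell-lem} gives the following.

\begin{observation}\label{window-obs}
If a step contains a blocker of group $k$, then its interval meets the window of this group. If the window is contained in $[\sigma_1,\sigma_m]$, then every element of the group corresponds to a blocker in some step.
\end{observation}

A group has at most $b/3$ elements, so consecutive steps whose intervals have total length $\ell$ contain at most
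\begin{equation}\label{main-blockers-eq}
(\ell/T+5)\,b/3
\end{equation}
main blockers. For a single step with $y_\tau\ge8b$ this is at most $y_\tau/2$. By~\eqref{step-eq} we get
\begin{equation}\label{long-eq}
y_\tau\ge8b\quad\Longrightarrow\quad d_\tau\le\nu_\tau\ \text{ and }\ y_\tau\le2\nu_\tau.
\end{equation}

The next two lemmas show how the main blockers steer the shift. A {\em move} replaces a chord $(u,v)$ of the cell by $(u+1,v)$ or by $(u,v+1)$. It {\em passes} the main blockers that lie between the two chords.

\begin{lemma}\label{move-lem}
Suppose that the shifts $s$ and $s+1$ of the chords $(u,v)$ and $(u+1,v)$ satisfy $\|s\|\ge b$ and $\|s+1\|\ge b$. If the move between these chords passes a main blocker, then it passes only one, $u$ is the copy of the marked element associated with this blocker in a wide child, and $\lfloor s/T\rfloor$ is even. Symmetrically, a move from $(u,v)$ to $(u,v+1)$ with $\|s\|\ge b$ and $\|s-1\|\ge b$ can pass a main blocker only if $\lfloor s/T\rfloor$ is odd.
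\end{lemma}
\begin{proof}
If both endpoints of a chord are wide, then its shift is at distance less than $b$ from $T\Z$. So if $v$ is wide, then $u$ and $u+1$ are narrow and lie in the same child. In this case both values of $\alpha+\beta$ are within $\lambda/4$ of one number $j\Lambda+\lambda\xi'$, where $\xi'\in S_{r-2}$. Every element of $F_r$ is at distance at least $\lambda/2$ from this number, so no main blocker is passed.

Now let $v$ be in the $i'$th narrow child, so that $|\beta(v)-i'p\Lambda|<\lambda/4$. For $\gamma=(kp+j)\Lambda+\lambda(\xi+\frac12)\in F_r$, the number $\gamma-\beta(v)$ is within $\lambda/4$ of
\[\bigl((k-i')p+j\bigr)\Lambda+\lambda\bigl(\xi+\tfrac12\bigr).\]
Hence it is either outside the range of $S_r$, or between the copies of $\xi$ and of its successor in the $j$th wide child after the narrow child $k-i'$. So $\gamma$ is passed only if $u$ is this copy of $\xi$, and then $u$ and $v$ determine $\gamma$. Moreover, $u$ is wide and $v$ is narrow, so $\lfloor s/T\rfloor=(k-i')-i'$, which is even. The last claim follows by exchanging $Y$ and $Y'$, since $\lfloor-s/T\rfloor$ and $\lfloor s/T\rfloor$ have different parities.
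\end{proof}

Call step $\tau$ {\em locked} if $\|s_\tau\|\le10b$.

\begin{lemma}\label{drift-lem}
For every step, $\Phi(s_{\tau+1})-\Phi(s_\tau)\le d_\tau+\nu_\tau$. If the step is not locked, then $\Phi(s_{\tau+1})-\Phi(s_\tau)\le-d_\tau+5\nu_\tau$.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{step-eq}, and it implies the second if $d_\tau\le2\nu_\tau$. So assume that the step is not locked and that $d_\tau>2\nu_\tau$. By~\eqref{long-eq}, $y_\tau<8b$. Go from $(u_\tau,v_\tau)$ to $(u_{\tau+1},v_{\tau+1})$ by a sequence of moves. All shifts $s$ on the way are within $8b$ of $s_\tau$. Thus they satisfy $\|s\|\ge b$ and have the same value of $\lfloor s/T\rfloor$. By the symmetry between $Y$ and $Y'$ we may assume that this value is even.

By Lemma~\ref{move-lem}, the $d_\tau$ main blockers are passed by distinct moves of the first endpoint, each starting at a marked point of $[u_\tau,u_{\tau+1})$. Marked points are at least $3$ apart, so
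\[3(d_\tau-1)\le y_\tau\le d_\tau+\nu_\tau<3d_\tau/2.\]
It follows that $d_\tau=1$, $\nu_\tau=0$, and $y_\tau\le1$. Hence the step consists of one main blocker and one hull point, which are matched to each other. Suppose that the hull point is in $Y$. Then it is $u_\tau+1$, and the marked point is $u_\tau$ or $u_\tau+1$. So the edge is of type (H3), contradicting $\nu_\tau=0$. Therefore the hull point is in $Y'$, and $s_{\tau+1}=s_\tau-1$. Since $\lfloor s_\tau/T\rfloor$ is even, $\Phi$ decreases by $1$.
\end{proof}

\begin{theorem}\label{cell-thr}
Every good cell of height $r$ has weight at least $\omega^{-r}WN_{r-2}$.
\end{theorem}
\begin{proof}
We use induction on $r$. A good cell of height $4$ has at least $N_4/100\ge WN_2$ edges, all of type (H2). Let $r\ge5$, and use the notation above. If the region of the cell contains at least $WN_{r-2}=Wb/R$ heavy edges and loops, then we are done, so assume that it does not. By Lemmas~\ref{size-lem}, \ref{cell-lem}, and~\ref{count-lem}, the total noise $\nu=\sum_\tau\nu_\tau$ satisfies
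\begin{equation}\label{noise-eq}
\nu\le5Wb/R+2W^{-4}N_r+2Wb/R\le8Wb/R.
\end{equation}

For an integer $\kappa$, {\em round} $\kappa$ is the interval $[\kappa RT,(\kappa+1)RT]$. Its steps are those whose intervals meet it. Call a round {\em usable} if
\begin{enumerate}[(a)]
\item it is contained in $[\sigma_1,\sigma_m]$,
\item one of its steps is locked, in the case $r\le t$, and
\item the total noise of its steps is at most $Rb$.
\end{enumerate}
We first show that many rounds are usable, and then that each of them gives a good subcell.

We claim that at least $W/(500R)-2$ rounds satisfy (a) and (b). For $r>t$ this follows from~\eqref{length-eq}. Let $r\le t$. By~\eqref{length-eq} and Observation~\ref{window-obs}, the steps contain at least $W/120-5$ complete groups, and thus $d=\sum_\tau d_\tau\ge Wb/500$. Let $d'$ be the number of main blockers in locked steps. The function $\Phi$ takes values in $[0,T]$, so summing Lemma~\ref{drift-lem} over all steps gives
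\[-T\le d'-(d-d')+5\nu.\]
By~\eqref{T-eq} and~\eqref{noise-eq},
\[2d'\ge Wb\left(\frac1{500}-\frac{42}R\right)\ge\frac{Wb}{600}.\]
Hence at least $W/400$ groups have a blocker in a locked step. By Observation~\ref{window-obs}, the window of each such group meets a round that has a locked step. A round meets at most $R+8$ windows, so at least $W/(500R)$ rounds have a locked step. At most two of them violate (a), and the claim follows.

By~\eqref{long-eq} we have $y_\tau\le8b+2\nu_\tau$, so step $\tau$ belongs to at most $3+\nu_\tau/T$ rounds. In a round that violates (c), the numbers $\min\{1,\nu_\tau/(Rb)\}$ add up to at least $1$. Since $T\ge Rb$, the number of such rounds is at most
\[\sum_\tau\left(3+\frac{\nu_\tau}T\right)\min\left\{1,\frac{\nu_\tau}{Rb}\right\}\le\frac{3\nu}{Rb}+\frac\nu T\le\frac{32W}{R^2}.\]
Therefore at least $W/(1000R)$ rounds are usable.

Let $\kappa$ be a usable round. By~\eqref{long-eq} and (c), each of its steps has $y_\tau\le2Rb$. So their intervals have total length at most $(R+1)T$, and by~\eqref{main-blockers-eq} they contain at most $Rb$ main blockers. By~\eqref{step-eq},
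\begin{equation}\label{round-eq}
\sum y_\tau\le2Rb,
\end{equation}
where the sum is over the steps of the round. Consider the edges with $(\kappa R+1)T\le\sigma_\tau<(\kappa R+2)T$. By (a) and~\eqref{round-eq}, there are at least $0.49T$ of them. Their endpoints in $Y$ lie among $T$ consecutive points, and so do their endpoints in $Y'$. Thus at most $2b$ of them have a wide endpoint, and the others lie in at most four subcells. One of these subcells, say $(i,i')$, has at least $T/10$ of them. This subcell is full, and it is listed because $(Y,Y')$ is good. Its chords $(u,v)$ satisfy
\[(i+i')T\le u+v<(i+i'+2)T.\]
Hence $i+i'\in\{\kappa R,\kappa R+1\}$. This shows that the subcell is active, that $\sigma_\tau$ lies in round $\kappa$ for each of its edges, and that different rounds give different subcells.

To see that $(i,i')$ is good, it remains to check that those of its own subcells that have an edge are listed. This needs a proof only if $6\le r\le t$. In that case (b), \eqref{step-eq}, and~\eqref{round-eq} give $\|s_\tau\|\le10b+2Rb\le3Rb$ for every edge of $(i,i')$. Write such an edge as $(iT+u,\,i'T+v)$ with $0\le u,v<c$. Then either $|u-v|\le3Rb$ or $|u-v|\ge T-3Rb$. In the second case one endpoint is within $3Rb$ of the beginning of its node, and the other is within $3Rb$ of the end of its node. The subcell would then have at most $6Rb+1<T/10$ edges, which is false. So $|u-v|\le3Rb=3R^2N_{r-2}$. The narrow children of a node of height $r-1$ recur with a period of at least $N_{r-2}$. Therefore the indices of the children that contain the two endpoints differ by at most $3R^2+1\le4R^2$, as required.

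We have found at least $W/(1000R)$ good subcells. Their regions are disjoint and lie in the region of $(Y,Y')$. By the induction hypothesis, the weight of $(Y,Y')$ is at least
\[\frac W{1000R}\cdot\omega^{-(r-1)}WN_{r-3}\ge\omega^{-r}WN_{r-2},\]
because $N_{r-2}\le2WN_{r-3}$ and $\omega\ge2000R$.
\end{proof}

Full cells of height $a$ are good, and $WN_{a-2}\ge N_a/(4W)$ by~\eqref{growth-eq}. So Theorem~\ref{cell-thr} implies Corollary~\ref{cell-cor}, and the proof of Theorem~\ref{main-thr} is complete.

\begin{thebibliography}{11}

\bibitem{Aichholzer2017}
O.~Aichholzer, T.~Hackl, M.~Korman, M.~van Kreveld, M.~L{\"o}ffler, A.~Pilz, B.~Speckmann, and E.~Welzl.
\newblock Packing plane spanning trees and paths in complete geometric graphs.
\newblock {\em Information Processing Letters}, 124:35--41, 2017.

\bibitem{Aichholzer2022}
O.~Aichholzer, J.~Obenaus, J.~Orthaber, R.~Paul, P.~Schnider, R.~Steiner, T.~Taubner, and B.~Vogtenhuber.
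\newblock Edge partitions of complete geometric graphs.
\newblock In {\em Proceedings of the 38th International Symposium on Computational Geometry, SoCG}, 2022.

\bibitem{Biniaz2016}
A.~Biniaz.
\newblock {\em Matchings in Geometric Graphs}.
\newblock PhD thesis, Carleton University, 2016. arXiv:1610.06457.

\bibitem{Biniaz2015}
A.~Biniaz, P.~Bose, A.~Maheshwari, and M.~Smid.
\newblock Packing plane perfect matchings into a point set.
\newblock {\em Discrete Mathematics \& Theoretical Computer Science}, 17(2):119--142, 2015.

\bibitem{Biniaz2018}
A.~Biniaz and A.~Garc\'{\i}a.
\newblock Packing plane spanning trees into a point set.
\newblock arXiv:1803.02385, 2018.

\bibitem{Bose2006}
P.~Bose, F.~Hurtado, E.~Rivera-Campo, and D.~R. Wood.
\newblock Partitions of complete geometric graphs into plane trees.
\newblock {\em Computational Geometry: Theory and Applications}, 34(2):116--125, 2006.

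\bibitem{Gehrunger2026}
T.~Gehrunger.
\newblock Linear crossing families via dual levels.
\newblock arXiv:2609.29449, 2026.

\bibitem{Horton1983}
J.~D. Horton.
\newblock Sets with no empty convex 7-gons.
\newblock {\em Canadian Mathematical Bulletin}, 26(4):482--484, 1983.

\bibitem{Kindermann2023}
P.~Kindermann, J.~Kratochv\'{\i}l, G.~Liotta, and P.~Valtr.
\newblock Three edge-disjoint plane spanning paths in a point set.
\newblock arXiv:2306.07237, 2023.

\bibitem{Matousek2009}
J.~Matou\v{s}ek.
\newblock Blocking visibility for points in general position.
\newblock {\em Discrete \& Computational Geometry}, 42(2):219--223, 2009.

\bibitem{Pach2003}
J.~Pach.
\newblock Midpoints of segments induced by a point set.
\newblock {\em Geombinatorics}, 13(2):98--105, 2003.

\end{thebibliography}
\end{document}
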